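\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Stability of sums of Hill's spherical vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study any number of well-separated Hill's vortices, of arbitrary radii, strengths and signs, ordered by their velocities. For axisymmetric perturbations without swirl, with no sign or reflection condition, we prove a stability estimate with an explicit rate that holds as long as the absolute impulse stays bounded. It holds for all time if the vorticity has one sign, or is odd and nonnegative in the upper half-space, and for a polynomially long time in every case. For the odd pair at distance $d$ treated by Sim, the error in the impulse norm is $O(\delta^{1/2}+d^{-3})$, where $\delta$ is the size of the perturbation, and the power of $d$ is optimal. Without a sign condition, stability for all time in this norm is false. We also construct solutions that converge to a prescribed sum of Hill's vortices as $t\to\infty$.
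\end{abstract}
\maketitle

\section{Introduction}

An axisymmetric Euler flow without swirl in $\R^3$ is described by its relative vorticity $\xi=\omega^\theta/r$, which solves
\begin{equation}\label{euler}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad u=\cK[\xi],\qquad \xi|_{t=0}=\xi_0 .
\end{equation}
Here $\cK$ is the Biot--Savart operator. Write $B_a=\{|x|<a\}$ and $g^c=g(\cdot-ce_z)$. Hill's vortex \cite{Hill} is $H=\mathbf 1_{B_1}$, and $H^{Wt}$ solves \eqref{euler} for $W=2/15$. More generally, $\lambda\mathbf 1_{B_a}$ travels with velocity $\lambda a^2We_z$.

Sim \cite{Sim} proved that the pair $H^d-H^{-d}$, $d\gg1$, is orbitally stable in $L^1\cap L^2\cap L^1_w$, where $\nrm g_{L^1_w}=\nrm{r^2g}_1$. The data must be odd in $z$ and nonnegative for $z>0$, and the proof gives no rate. That paper asks about more than two vortices, non-symmetric data, and solutions converging to Hill's vortices. We address these three questions, the second only in part.

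\subsection{Main statement}

Fix $N\ge1$ vortices $H_i=\lambda_i\mathbf 1_{B_{a_i}}$ with $\lambda_i\ne0$, and put
$$W_i=\lambda_ia_i^2W,\qquad \Xi_p=\sum_{i=1}^NH_i^{p_i}\quad(p\in\R^N).$$
Let $n$ be the largest number of the $\lambda_i$ that share a sign. Thus $n=1$ for a single vortex and for any oppositely propagating pair. The rates are expressed through
$$\beta(s)=s\sqrt{\log(e+1/s)},\qquad \sigma_1=\sigma,\qquad\sigma_{k+1}=\beta(\sigma_k)^{1/2}.$$
For small $\sigma$ we have $\sigma_n\le\beta(\sigma_n)\le C_\alpha\sigma^\alpha$ for every $\alpha<2^{1-n}$. Let $\cX$ be the space of axisymmetric $g\in L^1\cap L^\infty\cap L^1_w$ with $rg\in L^\infty$. We call $\nrm{r^2\xi}_1$ the \emph{absolute impulse}.

\begin{thm}[Stability of $N$ Hill's vortices]\label{main}
Assume $W_1<\dots<W_N$ and let $M>\sum_i\nrm{r^2H_i}_1$. There are $c,C>0$, depending only on $M$ and the $H_i$, with the following property. Let $p_{i+1}-p_i\ge d>0$ for $1\le i<N$, and let $\xi_0\in\cX$ satisfy $\nrm{\xi_0}_\infty\le M$. Put
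$$\delta=\nrm{\xi_0-\Xi_p}_{L^1\cap L^1_w},\qquad\sigma=\delta^{1/2}+d^{-3},\qquad\bar\sigma=\beta(\sigma_n),$$
and let $T_*=\sup\{T:\nrm{r^2\xi(t)}_1\le M\text{ on }[0,T]\}$. If $\sigma\le c$, there is $\tau\in C^1([0,T_*);\R^N)$ with $\tau(0)=p$ such that the following hold.
\begin{enumerate}
\item[(i)] For $0\le t<T_*$,
\begin{gather}
\nrm{\xi(t)-\Xi_{\tau(t)}}_1+\max_i|\dot\tau_i(t)-W_i|\le C\bar\sigma,\label{m1}\\
\nrm{r^2(\xi(t)-\Xi_{\tau(t)})}_1\le C\sigma_n+\nrm{r^2\xi(t)}_1-\sum_i\nrm{r^2H_i}_1.\label{m2}
\end{gather}
\item[(ii)] Suppose that $\xi_0$ has one sign, or that it is odd in $z$ and nonnegative for $z>0$. Then $T_*=\infty$, and $\nrm{r^2(\xi(t)-\Xi_{\tau(t)})}_1\le C\sigma_n$ for all $t\ge0$.
\item[(iii)] In every case $T_*\ge c\bar\sigma^{-3/4}$, and $\nrm{r^2(\xi(t)-\Xi_{\tau(t)})}_1\le C\big(\bar\sigma(1+t)+\bar\sigma^3t^4\big)$ for $t<T_*$.
\end{enumerate}
\end{thm}

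An $L^2$ bound follows from \eqref{m1} by interpolation. The estimate of the shifts, unlike \cite[Theorem 1.2]{Sim}, needs no assumption on the support of $\xi_0$.

The constants above depend on a bound for $\nrm{\xi_0}_\infty$, while those of \cite[Theorem 1.1]{Sim} do not. Part (i) of the next theorem gives a rate under exactly the hypotheses of that result. Parts (ii) and (iii) show what cannot be improved.

\begin{thm}[The odd pair, and optimality]\label{odd}\leavevmode
\begin{enumerate}
\item[(i)] There are absolute constants $c,C>0$ such that the following holds. Let $\xi_0\in\cX$ be odd in $z$ and nonnegative for $z>0$. Put $\delta=\nrm{\xi_0-(H^d-H^{-d})}_{L^1\cap L^2\cap L^1_w}$ and $s=(\delta+d^{-3})^{1/2}$. If $s\le c$, then for each $t\ge0$ there is $\tau>1$ such that $g=\xi(t)-(H^\tau-H^{-\tau})$ satisfies
$$\nrm{r^2g}_1\le Cs,\qquad\nrm g_1+\nrm g_2^2\le C\beta(s).$$
\item[(ii)] If $\xi_0=H^d-H^{-d}$ with $d$ large, then for all $t\ge d$,
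$$cd^{-3}\le\inf_{\tau\ge1}\nrm{r^2(\xi(t)-H^\tau+H^{-\tau})}_1\le Cd^{-3}.$$
\item[(iii)] For any $\Xi_p$ and any $\delta,K>0$, there is an axisymmetric $f\in C_c^\infty$, odd in $z$, with $\nrm f_{L^1\cap L^\infty\cap L^1_w}\le\delta$, such that the solution with $\xi_0=\Xi_p+f$ has $\sup_{t\ge0}\nrm{r^2\xi(t)}_1>K$.
\end{enumerate}
\end{thm}

By (iii), the theorems of \cite{Choi,Sim} and Theorem \ref{main}(ii) become false if the sign condition is deleted.

\begin{thm}[Convergence to a sum of Hill's vortices]\label{asym}
Assume $W_1<\dots<W_N$. There are $t_0>0$, a weak solution $\xi\in L^\infty(t_0,\infty;L^1\cap L^\infty\cap L^1_w)$ of \eqref{euler}, and a Lipschitz map $\tau:[t_0,\infty)\to\R^N$ such that, for every $\alpha<2^{1-n}$,
$$\nrm{\xi(t)-\Xi_{\tau(t)}}_{L^1\cap L^1_w}\le C_\alpha t^{-3\alpha},\qquad|\dot\tau_i(t)-W_i|\le C_\alpha t^{-3\alpha}\quad\text{a.e.}$$
If $n=1$, then $\xi(t)\in\cX$. If $H_{N+1-i}=-H_i$ for all $i$, then $\xi$ can be chosen odd in $z$ and nonnegative for $z>0$.
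\end{thm}

\subsection{3D axisymmetric Euler equations without swirl}

Each $\xi_0\in\cX$ generates a unique global weak solution that is bounded in $\cX$ on bounded time intervals; see \cite{Dan} and \cite[Section 3]{Choi}. Its velocity is continuous, and log-Lipschitz in space. The solution is transported by the volume-preserving flow of $u$, and it conserves kinetic energy. By a \emph{particle} we mean a trajectory of this flow. The equation is invariant under $\xi\mapsto-\xi(t,r,-z)$ and under $\xi\mapsto\lambda^{-1}\xi(t/(\lambda a),ax)$ for $\lambda\neq0$, $a>0$.

\subsection{Key ideas}

We cut off the solution at a fixed distance from each vortex and follow $F=WP-E$ for the localized piece, where $P$ is impulse and $E$ is energy. A quantitative Riesz inequality in $\R^5$ shows that $F$ controls the square of the distance to Hill's vortex.

Three facts control the change of $F$. First, vorticity shed by the vortex lowers $F$ in proportion to the impulse it removes. Second, an external incompressible flow does not change $F$ to first order at an exact Hill's vortex, so the effect of all exterior vorticity carries a small factor. Third, fluid away from the vortices is slow, so each particle passes a given vortex at most once. The third fact is where the bound on the absolute impulse matters most.

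\subsection{Related topics}

\subsubsection{A single vortex}
Burton \cite{Bur} characterized Hill's vortex as an energy maximizer. Choi \cite{Choi} proved its orbital stability for nonnegative data, and Abe and Woo \cite{AW} removed the circulation constraint from that result. These stability theorems give no rate. The passage to $\R^5$ goes back to Ni \cite{Ni} and Amick and Fraenkel \cite{AF}, and the quantitative inequality we use is due to Frank and Lieb \cite{FL}. For the planar Lamb dipole, quantitative stability under a sign condition was obtained by Li, Song and Zhou \cite{LSZ}.

\subsubsection{Multi-vortex problems}
The argument of \cite{Sim} adapts the work of Choi, Jeong and Yao \cite{CJY} on an odd pair of Lamb dipoles. Our proof of Theorem \ref{odd}(i) is a quantitative form of it. The colliding Lamb pair is studied in \cite{Min}.

The results closest to Theorem \ref{main} are planar. Abe, Jeong and Yao \cite{AJY} proved stability of ordered sums of Lamb dipoles for nonnegative vorticity in the half-plane. Abe, Choi, Jeong and Qin \cite{ACJQ} removed the sign condition for one dipole. They list mixed-sign sums and Hill's vortex as further problems, and they expect a planar analogue of Theorem \ref{odd}(iii). From these two papers we take the ideas of cutting off in a moving frame and of integrating interactions along particle paths. Localized almost monotone functionals for multi-solitons go back to Martel, Merle and Tsai \cite{MMT}. Theorem \ref{asym} uses the backward construction of Martel \cite{Mar} and a topological argument as in \cite{CMM}.

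\subsection{Open questions}

We do not prove that \eqref{m1} holds for all time for general sign-changing data. In contrast with the planar case, a small amount of vorticity far from the axis may become fast through stretching, and we cannot exclude that it returns to a vortex many times.

Sim conjectures global stability of the pair for non-symmetric data with $z\xi_0\ge0$. This remains open. For data with a fixed $L^\infty$ bound, Theorem \ref{main}(i) reduces it to showing that the absolute impulse increases only slightly. We also do not know whether the power of $\delta$, or the loss in the exponent for $n\ge2$, is optimal.

\subsection{Organization of paper}

Section \ref{sec:pre} collects the velocity bounds and the variational inequality. Section \ref{sec:stab} proves Theorem \ref{main}. Sections \ref{sec:odd} and \ref{sec:asym} prove Theorems \ref{odd} and \ref{asym}.

\section{Preliminaries}\label{sec:pre}

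\subsection{Notations}

All scalar functions are axisymmetric, $g^\pm=\max(\pm g,0)$, and $\nrm\cdot_q$ is the norm of $L^q(\R^3)$. We also regard $g(r,z)$ as a function of $y=(\bar y,z)\in\R^4\times\R$ with $r=|\bar y|$, so that $dy=\pi r^2dx$. Let $\Gamma(y)=(8\pi^2|y|^3)^{-1}$, and let $\varphi[g]=\Gamma*g$ be the Newtonian potential in $\R^5$. The stream function is $\cG[g]=r^2\varphi[g]$, and
$$\cK[g]=-r\partial_z\varphi[g]\,e_r+\big(2\varphi[g]+r\partial_r\varphi[g]\big)e_z .$$
We set
$$E[g]=\frac12\int g\,\cG[g]\,dx,\quad P[g]=\frac12\int r^2g\,dx,\quad F=WP-E,\quad\Psi_g=r^2\Big(\varphi[g]-\frac W2\Big).$$
For Hill's vortex,
\begin{equation}\label{hill}
\Psi_H=\frac{r^2}{10}(1-|x|^2)\ \text{ in }B_1;\qquad\Psi_H=-\frac{r^2}{15}(1-|x|^{-3}),\quad|\cK[H]|\le\frac W{|x|^3}\ \text{ outside }B_1.
\end{equation}
We use three bounds, valid for $g$ of any sign:
\begin{gather}
\nrm{\cK[g]}_\infty\lesssim\nrm g_\infty^{1/2}\nrm g_1^{1/4}\nrm{r^2g}_1^{1/4},\label{FS}\\
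\nrm{\partial_z\varphi[g]}_\infty=\nrm{r^{-1}\cK[g]\cdot e_r}_\infty\lesssim\nrm g_1^{1/3}\nrm g_\infty^{2/3},\label{GS}\\
\sup_y\int\frac{|g(y')|}{|y-y'|^k}\,dy'\lesssim\nrm{r^2g}_1^{1-k/5}\nrm g_\infty^{k/5}\qquad(k=3,4).\label{pot}
\end{gather}
For the first two see \cite{FS} and \cite{GS}. The third follows by splitting the integral at a suitable value of $|y-y'|$.

\subsection{Absolute impulse and weak limits}

\begin{lem}\label{imp}
For a solution with $\xi_0\in\cX$,
$$\frac d{dt}\nrm{r^2\xi}_1=-\frac3{2\pi^3}\iint\frac{z-z'}{|y-y'|^5}\,\xi^+(y)\,\xi^-(y')\,dy\,dy'.$$
In particular, $\nrm{r^2\xi(t)}_1$ is nonincreasing for the data of Theorem \ref{main}(ii).
\end{lem}

\begin{proof}
Since $|\xi|$ is transported, the derivative equals
$$2\int ru^r|\xi|\,dx=-\frac2\pi\iint\partial_z\Gamma(y-y')|\xi(y)|\xi(y')\,dy\,dy'.$$
The integral converges absolutely by \eqref{pot}. The kernel is odd, so the terms with equal signs vanish, and the other two give the formula. Both classes of data in Theorem \ref{main}(ii) are preserved by the flow. (For odd data the monotonicity is known \cite{CJ,Sim}.)
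\end{proof}

\begin{lem}\label{cpt}
Let $\xi^k$ be solutions on a compact time interval, uniformly bounded in $L^1\cap L^\infty\cap L^1_w$. A subsequence converges to a weak solution, weakly-$*$ in $L^\infty(\R^3)$ uniformly in time, and its velocities converge locally uniformly. If instead we assume that the data $\xi_0^k$ are bounded in $\cX$ and converge weakly-$*$ to $\xi_0$, then the whole sequence converges in this way to the solution with datum $\xi_0$.
\end{lem}

\begin{proof}
The velocities are bounded by \eqref{FS}, so \eqref{euler} gives weak equicontinuity in time. By the Biot--Savart law, the part of $\xi^k$ outside $B_R$ induces a velocity $O(\nrm{\xi^k}_1/R)$ in $B_{R/2}$. On bounded functions supported in $B_R$, the operator $\cK$ is compact into $C_{\rm loc}$. This proves the first assertion. By \eqref{GS}, $r(t)\le e^{C|t|}r(0)$ along particles. Hence bounds in $\cX$ propagate, and uniqueness identifies the limit.
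\end{proof}

\subsection{Variational problem concerning Hill's spherical vortex}

Frank and Lieb \cite[Theorem 4]{FL} proved the following. If $0\le\rho\le1$ is integrable on $\R^5$ and $B^*$ is the centered ball of volume $\int\rho\,dy>0$, then
\begin{equation}\label{FL}
\iint_{B^*\times B^*}\frac{dy\,dy'}{|y-y'|^3}-\iint\frac{\rho(y)\rho(y')}{|y-y'|^3}\,dy\,dy'\ge c\,|B^*|^{-3/5}\inf_{a\in\R^5}\nrm{\rho-\mathbf 1_{B^*+a}}_{L^1(\R^5)}^2 .
\end{equation}
With a constant $C_0$ to be fixed, define
$$\cD[\rho]=F[\rho]-F[H]+C_0(P[\rho]-P[H])^2,\qquad\cN[\rho]=\int|\Psi_H|\,|\rho-H|\,dx.$$

\begin{lem}\label{coer}
For a suitable absolute $C_0$, every $0\le\rho\le1$ with $|P[\rho]-P[H]|\le P[H]/2$ satisfies
\begin{gather}
\min_{c\in\R}\nrm{r^2(\rho-H^c)}_1^2\lesssim\cD[\rho],\label{c1}\\
\cN[\rho]\lesssim\cD[\rho]+\nrm{r^2(\rho-H)}_1^2.\label{c2}
\end{gather}
If $\cN[\rho]\le\eps^2\le1$, then
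\begin{equation}\label{c3}
\nrm{r^2(\rho-H)}_1\lesssim\eps,\qquad\int_{B_1}(1-\rho)\,dx\lesssim\beta(\eps).
\end{equation}
\end{lem}

\begin{proof}
On balls, $F$ is a smooth function of $P$. It is stationary at $H$ because $\Psi_H=0$ on $\partial B_1$. We can therefore fix $C_0$ so that $\cD[\mathbf 1_{B^*}]\ge0$. Then $\cD[\rho]\ge E[\mathbf 1_{B^*}]-E[\rho]$, and \eqref{FL} applies.

The center $a=(\bar a,c)$ can be moved to the axis. Indeed, in $L^1(\R^5)$ the function $\rho$ is equally far from the balls centered at $(\bar a,c)$ and $(-\bar a,c)$. The first ball is at least as close to the ball centered at $(0,c)$ as to the second. So replacing $a$ by $(0,c)$ at most triples the distance to $\rho$. Replacing $B^*$ by the unit ball costs $O(|P[\rho]-P[H]|)$. After increasing $C_0$ by $1$ we obtain \eqref{c1}.

Put $g=\rho-H$ and $w=\min(1,||y|-1|)$, so that $|\Psi_H|\simeq r^2w$. Since $\Psi_Hg\le0$,
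$$F[\rho]-F[H]=\cN[\rho]-E[g].$$
For $0<\kappa<1/4$ we have
$$\int_{\{|y'-y|<\kappa,\ w(y')\le w(y)\}}\frac{dy'}{|y-y'|^3}\lesssim\kappa\,w(y).$$
If $w(y)\ge\kappa$, this holds because the integral is $O(\kappa^2)$. Otherwise the shell $\{w\le w(y)\}$ meets each ball of radius $s\le\kappa$ in volume $O(w(y)s^4)$, and we sum over dyadic $s$. By symmetry in $y$ and $y'$, it follows that
$$E[g]\le C\kappa\,\cN[\rho]+C\kappa^{-3}\nrm{r^2g}_1^2.$$
Taking $\kappa$ small gives \eqref{c2}.

For the first bound in \eqref{c3}, split the integral into $\{w\le\eps\}$ and its complement. For the second, note that
$$|B_1\cap\{r^2w\le s\}|\lesssim\int_0^1\min(1,s/w)\,dw\lesssim s\log(e+1/s),$$
where the volume is taken in $\R^3$. Thus $\int_{B_1}|g|\,dx\lesssim s\log(e+1/s)+\eps^2/s$. Choose $s=\eps^2/\beta(\eps)$.
\end{proof}

\section{Stability: proof of Theorem \ref{main}}\label{sec:stab}

Fix a smooth, radially nonincreasing function $\chi$ with $\chi=1$ on $B_6$ and $\chi=0$ outside $B_9$. Put $h=r^2z\chi$.

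\subsection{Particles near one vortex}

In this subsection and the next, $\xi$ is a solution on $[0,T]$ with $\xi_0\in\cX$, and $\tau,L$ are scalar $C^1$ functions. We assume
\begin{equation}\label{slow}
L\ge30,\quad|\dot L|\le\frac W{10},\quad|u-\cK[H^{\tau}]|+|\dot\tau-W|\le\frac W{20}\ \text{ on }S(t):=\{|z-\tau(t)|\le L(t)\}.
\end{equation}
We use coordinates centered at $\tau(t)e_z$. Then $S(t)=\{|z|\le L(t)\}$, and particles move with velocity $b=u-\dot\tau e_z$.

\begin{lem}\label{path}
Under \eqref{slow}, every particle $x(t)$ has the following properties.
\begin{enumerate}
\item[(i)] It can cross the planes $z=\pm L$, $z=-L/2$ and $z=3$ only downward. In particular, $\{t:x(t)\in S(t)\}$ is an interval.
\item[(ii)] If it has visited $\overline B_3$ and now lies in $S(t)\setminus B_6$, then $\frac d{dt}|x|\ge W/2$. Hence $\chi(x(t))$ is nonincreasing after a visit to $\overline B_3$.
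\item[(iii)] $\int_{\{t:\,x(t)\in S(t)\setminus B_6\}}|x(t)|^{-2}dt\le C$, with $C$ absolute.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hill} and \eqref{slow}, $|b+We_z|\le W/27+W/20<W/10$ in $S(t)\setminus B_3$. This gives (i).

In that region $b$ lies in the convex cone of half-angle $6^\circ$ about $-e_z$. In the situation of (ii), let $x_0$ be the last position of the particle on $\partial B_3$. Then $x-x_0$ lies in the same cone. Since $|x|\ge2|x_0|$, the angle between $x$ and $x-x_0$ is at most $30^\circ$. Therefore $\frac d{dt}|x|\ge0.9\,W\cos42^\circ>W/2$.

By (i) and (ii), the particle stays in $B_6$ between any two visits to $\overline B_3$. So the times in (iii) lie in at most two intervals on which $\dot z\le-0.9\,W$. The integral is then bounded by $C\int_\R\max(6,|z|)^{-2}dz$.
\end{proof}

\subsection{Estimate for one vortex}

Let $\theta(t)$ be the indicator function of the set of particles that start in $B_1$, and let $f=\xi-\theta$. Both functions are transported. Let $A$ be the set of initial positions of the particles that lie in $S(t)$ for some $t\le T$. Put
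$$\mu=\int_A|f(0)|\,dx,\qquad\ell=\int_0^TL^{-4}dt.$$

\begin{prop}\label{one}
For each $M$ there are $\eta,C>0$ such that the following holds. Assume \eqref{slow} and $\mu+\ell\le\eta$. Assume also that, in the moving coordinates, $\int h\xi\,dx$ is constant and
$$\nrm\xi_\infty\le M,\qquad\nrm{r^2\xi}_1\le M,\qquad\nrm{\xi-H}_{L^1(S(t))}\le\eta\qquad\text{on }[0,T].$$
Then on $[0,T]$,
$$\nrm{r^2(\chi\xi-H)}_1\le C(\mu^{1/2}+\ell),\qquad\nrm{\theta-H}_1\le C\beta(\mu^{1/2}+\ell).$$
\end{prop}

\begin{proof}
Constants depend only on $M$. Set
$$\zeta=\chi\xi,\qquad\rho=\chi\theta,\qquad\eps^2=\mu+\sup_{t\le T}\cN[\rho(t)],\qquad m=\beta(\eps),\qquad\gamma=m^{4/3}+\ell.$$
We have $\nrm{\zeta-\rho}_1\le\mu$ and $\nrm{\rho-H}_1\le2\eta$, so $\eps$ and $m$ are small when $\eta$ is. We may assume $\eps>0$. Conservation of volume gives $\nrm{\theta-H}_1=2\int_{B_1}(1-\rho)\,dx$. Hence \eqref{c3} yields
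\begin{equation}\label{apr}
\nrm{r^2(\zeta-H)}_1\lesssim\eps,\qquad\nrm{\theta-H}_1+\nrm{\xi-H}_{L^1(S(t))}\lesssim m.
\end{equation}
It suffices to prove $\eps\lesssim\mu^{1/2}+\ell$.

By Lemma \ref{path}(ii), $\theta\,b\cdot\nabla\chi\le0$. The impulse shed up to time $t$ is measured by
$$\Lambda(t)=\int_0^t\!\!\int r^2\theta\,|b\cdot\nabla\chi|\,dx\,ds.$$
The influence of the exterior vorticity is measured by
$$I(t)=\int(1-\chi)|\xi|\frac{r^2}{|x|^4}\,dx,\qquad I_0(t)=\int_{B_{12}}(1-\chi)|\xi|\frac{r^2}{|x|^4}\,dx.$$

\medskip\noindent\textbf{[Step 1] For $t\le T$,}
\begin{equation}\label{s1}
\Lambda(t)\lesssim m,\qquad\int_0^tI_0\,ds\lesssim\Lambda(t)+\mu,\qquad\int_0^tI\,ds\lesssim\Lambda(t)+\mu+\gamma.
\end{equation}

The region $|z|>L/2$ contributes $O(L^{-4})$ to $I$ and nothing to $I_0$. In $|z|\le L/2$ we use $|\xi|\le|f|+\theta$ and integrate along particles. By Lemma \ref{path}(iii), $|f|$ contributes $O(\mu)$ to both time integrals.

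Consider a particle that starts in $B_1$ and first reaches $\partial B_6$ at time $t_1\le t$, with $r=r_1$. Let $q=1-\chi(x(t))$, so that $1-\chi(x(s))\le q$ for $s\le t$. After $t_1$, and until the particle leaves $\{|z|\le L/2\}$ for good, we have $|x(s)|\ge6+W(s-t_1)/2$. Write
$$\xi=H+(\xi-H)\mathbf 1_S+\xi\mathbf 1_{S^c},$$
and apply \eqref{GS} and \eqref{apr} to the middle term. During this period,
$$|\dot r/r|=|\partial_z\varphi[\xi]|\lesssim|x|^{-4}+m^{1/3}+L^{-4}.$$
Thus $r\simeq r_1$ while $s-t_1\le(12/W)m^{-1/3}$. This covers all the time spent in $B_{12}\setminus B_6$. At later times we use $r^2|x|^{-4}\lesssim(s-t_1)^{-2}$.

The contribution of this particle to $\Lambda(t)$ is therefore comparable to $qr_1^2$. Its contribution to $\int I_0$ is $O(qr_1^2)$, and its contribution to $\int I$ is $O(qr_1^2+qm^{1/3})$. The integral of $q$ over these particles is $\int(1-\chi)\theta(t)\,dx\lesssim m$. This proves \eqref{s1}.

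\medskip\noindent\textbf{[Step 2] With $v=\cK[(1-\chi)\xi]$,}
\begin{equation}\label{s2}
\Big|\int\zeta\,v\cdot\nabla\Psi_\zeta\,dx\Big|\lesssim\eps^{1/5}I_0+\eps I.
\end{equation}

For a function $k$, put $J(\zeta,k)=\int\zeta\,\cK[k]\cdot\nabla\Psi_\zeta\,dx$. Since $\cK[k]$ is divergence free and $\Psi_H=0$ on $\partial B_1$, we have $J(H,k)=0$. In $\R^5$ the field $\cK[k]$ becomes
$$V=\big(-\bar y\,\partial_z\varphi[k],\ 2\varphi[k]+\bar y\cdot\nabla_{\bar y}\varphi[k]\big),$$
and
\begin{equation}\label{J}
\pi J(\zeta,k)=\int\zeta\,\Big(V\cdot\nabla\varphi[\zeta]-\partial_z\varphi[k]\,(2\varphi[\zeta]-W)\Big)dy.
\end{equation}
Let $g=\zeta-H$. Split $(1-\chi)\xi=k_0+k_1$, where $k_0$ is the part in $B_{12}$.

For $k=k_0$ we have, on $B_9$,
$$|V|+|\partial_z\varphi[k_0]|\lesssim U:=|y|^{-4}*|k_0|.$$
By \eqref{pot} and \eqref{apr}, $\varphi[\zeta]$ is bounded in $W^{1,\infty}$ and $\nrm{\varphi[g]}_{W^{1,\infty}}\lesssim\eps^{1/5}$. Subtracting $J(H,k_0)=0$ gives
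$$|J(\zeta,k_0)|\lesssim\int|g|U\,dy+\eps^{1/5}\int HU\,dy\lesssim\eps^{1/5}\nrm{r^2k_0}_1\lesssim\eps^{1/5}I_0.$$
The second inequality uses Fubini's theorem and \eqref{pot}.

For $k=k_1$, both $\nabla V$ and $\partial_z\varphi[k_1]$ are $O(I)$ on $B_9$. Symmetrizing the first term of \eqref{J}, we get
$$\pi J(\zeta,k_1)=\iint R(y,y')\zeta(y)\zeta(y')\,dy\,dy'+W\int\zeta\,\partial_z\varphi[k_1]\,dy,$$
where, on $B_9\times B_9$,
$$R(y,y')=\tfrac12\big(V(y)-V(y')\big)\cdot\nabla\Gamma(y-y')-2\partial_z\varphi[k_1](y)\,\Gamma(y-y')=O(I|y-y'|^{-3}).$$
Subtracting $J(H,k_1)=0$ gives $|J(\zeta,k_1)|\lesssim I\nrm{r^2g}_1\lesssim\eps I$. This proves \eqref{s2}.

\medskip\noindent\textbf{[Step 3] For $t\le T$,}
\begin{equation}\label{s3}
\cD[\rho(t)]\lesssim\mu+\eps\gamma+\gamma^2.
\end{equation}

The function $\zeta$ solves $\partial_t\zeta+\nabla\cdot(b\zeta)=\xi\,b\cdot\nabla\chi$. It is bounded, compactly supported, and continuous in time with values in $L^1$. So $\cG[\zeta]$ is continuous in time with values in $C^1_{\rm loc}$, and difference quotients justify the formulas below. Using $\cK[\zeta]\cdot\nabla\cG[\zeta]=0$ and $\int\zeta\,\partial_z\cG[\zeta]\,dx=0$, we find
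\begin{align*}
\frac d{dt}F[\zeta]&=-\int\zeta\,v\cdot\nabla\Psi_\zeta\,dx-\int\Psi_\zeta\,(\theta+f)\,b\cdot\nabla\chi\,dx,\\
\frac d{dt}P[\zeta]&=\int\zeta\,rv^r\,dx+\frac12\int r^2(\theta+f)\,b\cdot\nabla\chi\,dx.
\end{align*}
The terms containing $f$ have time integral $O(\mu)$ by Lemma \ref{path}(iii). On the support of $\nabla\chi$ we have $\Psi_\zeta\le-Wr^2/4$, by \eqref{hill}, \eqref{pot} and \eqref{apr}. The term containing $\theta$ in the first line is therefore at most $-W\dot\Lambda/4$. Also,
$$\Big|\int\zeta rv^rdx\Big|\lesssim\iint\frac{|\zeta(y)|\,|((1-\chi)\xi)(y')|}{|y-y'|^4}\,dy\,dy'\lesssim I.$$
Replacing $\zeta$ by $\rho$ changes $F$ and $P$ by $O(\mu)$, and $\rho(0)=H$. Steps 1 and 2 now give
\begin{gather*}
F[\rho(t)]-F[H]\le-\Big(\frac W4-C\eps^{1/5}\Big)\Lambda(t)+C(\mu+\eps\gamma),\\
|P[\rho(t)]-P[H]|\lesssim\Lambda(t)+\mu+\gamma.
\end{gather*}
Since $\Lambda^2\lesssim m\Lambda$, the negative term absorbs all terms in $\Lambda$ when $\eta$ is small. This proves \eqref{s3}.

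\medskip\noindent\textbf{[Step 4] Conclusion.}
Since $\int h\xi\,dx$ is constant and $\int hH\,dx=0$, we have $|\int r^2z\rho\,dx|\lesssim\mu$. Let $c$ attain the minimum in \eqref{c1} for $\rho(t)$. Both $H$ and $H^c$ are close to $\rho(t)$, so $|c|\le1$. From $\int r^2zH^cdx=c\nrm{r^2H}_1$ we obtain
$$\nrm{r^2(H^c-H)}_1\lesssim|c|\lesssim\mu+\nrm{r^2(\rho-H^c)}_1.$$
Hence $\nrm{r^2(\rho-H)}_1^2\lesssim\cD[\rho]+\mu^2$. By \eqref{c2} and \eqref{s3}, $\eps^2\lesssim\mu+\eps\gamma+\gamma^2$, and so
$$\eps\lesssim\mu^{1/2}+\ell+\beta(\eps)^{4/3}.$$
The last term is $o(\eps)$ as $\eps\to0$, so it can be absorbed when $\eta$ is small.
\end{proof}

\subsection{Several vortices and their shift functions}

Put $\chi_i=\chi(\cdot/a_i)$ and $h_i=r^2z\chi_i$. In the original coordinates, define the shifts by
\begin{equation}\label{ode}
\dot\tau_i=\frac{\int\xi\,u\cdot\nabla h_i^{\tau_i}\,dx}{\int\xi\,\partial_zh_i^{\tau_i}\,dx}.
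\end{equation}
The numerator and the denominator are continuous in $t$ and smooth in $\tau_i$. So \eqref{ode} is uniquely solvable while the denominator stays away from zero. It keeps $\int\xi h_i^{\tau_i}dx$ constant.

The next statement does not assume that the $W_i$ are ordered, so we can also use it backward in time.

\begin{prop}\label{many}
Given $H_1,\dots,H_N$ and $M$, there are $c,C,L_0>0$ such that the following holds. Let $\xi$ be a solution with $\xi_0\in\cX$, and let $\tau$ solve \eqref{ode} on $[0,T]$. Suppose that on this interval $\nrm\xi_\infty,\nrm{r^2\xi}_1\le M$, and that a $C^1$ function $L$ satisfies
$$L\ge L_0,\qquad|\dot L|\le\tfrac1{10}\min_i|W_i|,\qquad\tau_{i+1}-\tau_i\ge3L\quad(1\le i<N).$$
If $\nrm{\xi_0-\Xi_{\tau(0)}}_1^{1/2}+\int_0^TL^{-4}dt\le\sigma\le c$, then \eqref{m2} holds on $[0,T]$, and
\begin{equation}\label{many1}
\nrm{\xi-\Xi_\tau}_1\le C\beta(\sigma_n),\qquad|\dot\tau_i-W_i|\le C\big(\beta(\sigma_n)+L^{-3}\big).
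\end{equation}
The denominators in \eqref{ode} have modulus at least $c$. Particles starting in the $i$-th ball remain in $\{\operatorname{sgn}(\lambda_i)(z-\tau_i)\le3a_i\}$.
\end{prop}

\begin{proof}
Let $\eta_0$ be a small constant, chosen before $L_0$ and $c$. By continuity, it suffices to prove the conclusions under the additional assumption $\nrm{\xi-\Xi_\tau}_1\le\eta_0$ on $[0,T]$, because \eqref{many1} improves this assumption when $c$ is small.

\medskip\noindent\textbf{[Step 1] Shift estimate.}
Center the coordinates at $\tau_ie_z$ and put $g=\xi-H_i$. The denominator in \eqref{ode} equals $\int r^2H_i\,dx+O(\eta_0)$. Since $\cK[H_i]-W_ie_z$ is tangent to $\partial B_{a_i}$,
$$(\dot\tau_i-W_i)\int\xi\,\partial_zh_i\,dx=\int g\,(u-W_ie_z)\cdot\nabla h_i\,dx+\int H_i\,\cK[g]\cdot\nabla h_i\,dx.$$
The velocity is bounded by \eqref{FS}, so the first integral on the right is $O(\nrm{\xi-\Xi_\tau}_1)$. The second is bounded by
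$$C\int_{|y|<a_i}\big(|\varphi[g]|+|\nabla\varphi[g]|\big)dy\lesssim\int\frac{r^2|g|}{(1+|x|)^3}\,dx.$$
Therefore
\begin{equation}\label{shift}
|\dot\tau_i-W_i|\lesssim\nrm{\xi-\Xi_\tau}_1+L^{-3}.
\end{equation}
On $S_i=\{|z-\tau_i|\le L\}$, \eqref{hill} and \eqref{FS} give $|u-\cK[H_i^{\tau_i}]|\lesssim\eta_0^{1/4}+L_0^{-3}$. Normalize the $i$-th vortex by passing to the solution
$$\lambda_i^{-1}\xi\big(t/(|\lambda_i|a_i),\,a_ir,\,\operatorname{sgn}(\lambda_i)a_iz\big).$$
For $\eta_0$ and $c$ small and $L_0$ large, \eqref{slow} and all hypotheses of Proposition \ref{one} then hold, except possibly the smallness of $\mu$. In particular, Lemma \ref{path}(i) gives the assertion about particles.

\medskip\noindent\textbf{[Step 2] Induction over the vortices.}
Let $\theta_j$ be the indicator function of the particles starting in the $j$-th ball. Then $\nrm{\xi-\sum_j\lambda_j\theta_j}_1\le\sigma^2$ at all times. Suppose $\lambda_i>0$. We determine which particles of $\theta_j$, $j\ne i$, can enter $S_i$.
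\begin{itemize}
\item If $j<i$, they start below $S_i$ and stay below it, by Lemma \ref{path}(i).
\item If $j>i$ and $\lambda_j<0$, they stay in $\{z\ge\tau_j-3a_j\}$, which lies above $S_i$.
\item If $j>i$ and $\lambda_j>0$, a particle that enters $S_i$ is below $S_j$, and it remains below $S_j$ up to time $T$. The total mass of such particles is at most $\nrm{\lambda_j\theta_j(T)-H_j^{\tau_j(T)}}_1$.
\end{itemize}
So the quantity $\mu$ for the $i$-th vortex satisfies
$$\mu\lesssim\sigma^2+\sum_{j>i,\ \lambda_j>0}\nrm{\lambda_j\theta_j(T)-H_j^{\tau_j(T)}}_1 .$$
Apply Proposition \ref{one} to the positive vortices in turn, starting from the top. For the $k$-th of them, induction gives $\mu^{1/2}+\ell\lesssim\sigma_k$, since $\beta(\sigma_{k-1})=\sigma_k^2$. Treat the negative vortices in the same way, starting from the bottom. For every $i$ we obtain
$$\nrm{\lambda_i\theta_i-H_i^{\tau_i}}_1\lesssim\beta(\sigma_n),\qquad\nrm{r^2(\chi_i^{\tau_i}\xi-H_i^{\tau_i})}_1\lesssim\sigma_n.$$
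The first bound and \eqref{shift} give \eqref{many1}. The second gives \eqref{m2}, because the cutoffs have disjoint supports and
\[
\Big\Vert r^2\Big(1-\sum_i\chi_i^{\tau_i}\Big)\xi\Big\Vert_1=\nrm{r^2\xi}_1-\sum_i\nrm{r^2\chi_i^{\tau_i}\xi}_1\le\nrm{r^2\xi}_1-\sum_i\nrm{r^2H_i}_1+C\sigma_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Set
\begin{equation}\label{kappa}
\kappa=\tfrac1{10}\min\big\{\min_i|W_i|,\ \min_{i<N}(W_{i+1}-W_i)\big\}.
\end{equation}
Take $L(t)=d/4+\kappa t$, so that $\int_0^\infty L^{-4}dt\lesssim d^{-3}$. Solve \eqref{ode} with $\tau(0)=p$. As long as $t<T_*$ and all gaps $\tau_{i+1}-\tau_i$ are at least $3L$, Proposition \ref{many} applies with $C\sigma$ in place of $\sigma$ and gives \eqref{m1} and \eqref{m2}. For small $c$, \eqref{m1} implies
$$\tau_{i+1}-\tau_i\ge d+3\kappa t>3L.$$
The denominators in \eqref{ode} also stay away from zero. Hence $\tau$ and the estimates extend to $[0,T_*)$, which proves (i).

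Part (ii) follows from \eqref{m2} and Lemma \ref{imp}.

For (iii), put $g=\xi-\Xi_\tau$, $a=\max_ia_i$, and
$$Q(t)=\bar\sigma+\int_{r>a}(r-a)^2|\xi|\,dx.$$
We have $\xi=g$ for $r>a$, and $\nrm g_1\lesssim\bar\sigma$. Thus $\nrm{r^2g}_1\lesssim Q$ and $Q(0)\lesssim\bar\sigma$. The function $r|\cK[\Xi_\tau]|$ is bounded. By \eqref{FS} and the Cauchy--Schwarz inequality,
$$\dot Q=2\int_{r>a}(r-a)u^r|g|\,dx\lesssim\bar\sigma+\nrm{\cK[g]}_\infty(\bar\sigma Q)^{1/2}\lesssim\bar\sigma+(\bar\sigma Q)^{3/4}.$$
Integration and Young's inequality give $\sup_{[0,t]}Q\lesssim\bar\sigma(1+t)+\bar\sigma^3t^4$ for $t<T_*$. If $c$ is small, this keeps $\nrm{r^2\xi}_1$ below $\frac12(M+\sum_i\nrm{r^2H_i}_1)$ for $t\le c\bar\sigma^{-3/4}$. Hence $T_*\ge c\bar\sigma^{-3/4}$. \qed

\section{The odd pair and optimality: proof of Theorem \ref{odd}}\label{sec:odd}

\begin{proof}[Proof of (i)]
We use the bound \cite[Lemma 2.3]{Choi}
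\begin{equation}\label{choi}
\Big|\int g_2\,\cG[g_1]\,dx\Big|\lesssim\nrm{g_1}_{L^1\cap L^2\cap L^1_w}\nrm{r^2g_2}_1^{1/2}\nrm{g_2}_1^{1/2}.
\end{equation}
Together with $\int H^d\cG[H^{-d}]\,dx\lesssim d^{-3}$, it gives $E[\xi_0]\ge2E[H]-Cs^2$. Conservation of energy reads
\begin{equation}\label{en}
2E[\xi^+(t)]=E[\xi_0]+\int\xi^+\cG[\xi^-]\,dx.
\end{equation}
Hence $E[\xi^+(t)]\ge E[H]-Cs^2$.

Let $\rho(t)$ be the transport of $\min(\xi_0^+,H^d)$ by the flow, and let $f=\xi^+-\rho\ge0$. Then $0\le\rho\le1$, $\nrm\rho_1\le|B_1|$ and $\nrm f_{L^1\cap L^2}\le\delta$. Lemma \ref{imp} gives
$$q:=P[H]+\delta-P[\rho]\ge P[f]\ge0.$$
By \eqref{choi},
$$E[\rho]\ge E[\xi^+]-C(q\delta)^{1/2}\ge E[H]-Cs^2-C(q\delta)^{1/2}.$$
On the other hand, \eqref{FL} gives $E[\rho]\le E[H](P[\rho]/P[H])^{7/5}$. Since $q$ is bounded, these two bounds force $q\lesssim s$. Consequently,
$$0\le\cD[\rho]\le-Wq+C(q\delta)^{1/2}+Cs^2\le-\tfrac W2q+Cs^2,$$
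and so $q+\cD[\rho]\lesssim s^2$.

Let $\tau$ attain the minimum in \eqref{c1}. Lemma \ref{coer}, applied to $\rho^{-\tau}$, gives $\nrm{r^2(\rho-H^\tau)}_1\lesssim s$ and
$$\nrm{\rho-H^\tau}_2^2\le\nrm{\rho-H^\tau}_1\le2\int H^\tau(1-\rho)\,dx\lesssim\beta(s).$$
Adding $f$ and reflecting in $z$ yields the stated bounds.

Finally, $\tau>0$ because $\rho$ vanishes for $z<0$. The bounds above give $E[\xi^+]\le E[H]+Cs$, so the last integral in \eqref{en} is $O(s)$. If $\tau\le1$, both $\xi^+$ and $\xi^-$ would have impulse at least $P[H]/2$ in $B_2$, and that integral would exceed a positive absolute constant. Thus $\tau>1$.
\end{proof}

\begin{proof}[Proof of (ii)]
The upper bound is Theorem \ref{main}(ii) with $n=1$ and $\delta=0$. By the same theorem, $\xi^+(t)$ and $\xi^-(t)$ each have impulse at least $P[H]/2$ in a unit ball, and the two balls are at distance comparable to $d+t$. The integrand in Lemma \ref{imp} is nonnegative, so
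$$\frac d{dt}\nrm{r^2\xi}_1\le-c(d+t)^{-4}.$$
For $t\ge d$ this gives $\nrm{r^2\xi(t)}_1\le2\nrm{r^2H}_1-cd^{-3}$. The lower bound follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\zeta_0\in C_c^\infty$ be nonzero, axisymmetric, odd in $z$, and nonpositive for $z>0$. Choi and Jeong \cite[Theorem 1.1]{CJ} proved that the corresponding solution satisfies $\nrm{r^2\zeta(t)}_1\to\infty$. Take $\zeta_0$ of norm at most $\delta/2$ in $L^1\cap L^\infty\cap L^1_w$, and choose $t$ with $\nrm{r^2\zeta(t)}_1>K$.

Let $f=\zeta_0^D+\zeta_0^{-D}$, which is odd. As $D\to\infty$, the translated data $(\Xi_p+f)^{-D}$ are bounded in $\cX$ and converge weakly-$*$ to $\zeta_0$. Lemma \ref{cpt} and lower semicontinuity give $\nrm{r^2\xi(t)}_1>K$ for large $D$.
\end{proof}

\section{Asymptotic behavior: proof of Theorem \ref{asym}}\label{sec:asym}

Let $\kappa$ be as in \eqref{kappa}, let $M=1+\sum_i(|\lambda_i|+\nrm{r^2H_i}_1)$, and let $t_0$ be large. For $T>t_0$ and $\nu\in[-1,1]^N$, solve \eqref{euler} and \eqref{ode} backward in time from
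$$\tau_i(T)=(W_i+\kappa\nu_i)T,\qquad\xi(T)=\Xi_{\tau(T)}.$$
Put $Y_i(t)=(\tau_i(t)-W_it)/(\kappa t)$, so that $Y(T)=\nu$.

\medskip\noindent\textbf{[Step 1] Estimates independent of $T$.}
Suppose that $|Y|_\infty\le2$ and $\nrm{r^2\xi}_1\le M$ on $[t,T]$, where $t\ge t_0/2$. Apply Proposition \ref{many} to the solution $s\mapsto-\xi(T-s)$ on $[0,T-t]$, with vortices $-H_i$, $L(s)=\kappa(T-s)$ and $\sigma=t^{-3}/(3\kappa^4)$. Equation \eqref{ode} is invariant under this reversal, and the gaps are at least $6L$.

The assertion about particles shows that $\xi^+(t)$ is supported in $\{z\ge\kappa t\}$ and $\xi^-(t)$ in $\{z\le-\kappa t\}$. By Lemma \ref{imp}, $|\frac d{dt}\nrm{r^2\xi}_1|\lesssim t^{-4}$. The same holds at all later times up to $T$, so
$$\nrm{r^2\xi(t)}_1=\sum_i\nrm{r^2H_i}_1+O(t^{-3})<M.$$
By continuity, the assumption on the absolute impulse can be dropped. As long as $t\ge t_0/2$ and $|Y|_\infty\le2$ on $[t,T]$, the shifts continue to exist, and
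\begin{equation}\label{unif}
\nrm{\xi(t)-\Xi_{\tau(t)}}_{L^1\cap L^1_w}+\max_i|\dot\tau_i(t)-W_i|\le C_\alpha t^{-3\alpha}\qquad(\alpha<2^{1-n}).
\end{equation}

\medskip\noindent\textbf{[Step 2] For some $\nu$, we have $|Y|_\infty<1$ on $[t_0,T]$.}
Suppose not. For each $\nu$, let $t(\nu)\in[t_0,T]$ be the largest time at which $|Y|_\infty=1$. We have
$$t\dot Y_i=-Y_i+(\dot\tau_i-W_i)/\kappa.$$
By \eqref{unif}, $Y_i\dot Y_i<0$ whenever $|Y_i|=1$, provided $t_0$ is large. So, backward in time, $Y$ leaves the cube transversally.

By Lemma \ref{cpt} and \eqref{ode}, $Y$ depends continuously on $\nu$. Transversality then makes $t(\nu)$ continuous, and $t(\nu)=T$ on the boundary of the cube. Thus $\nu\mapsto Y(t(\nu))$ is a retraction of the cube onto its boundary, which is impossible.

If $H_{N+1-i}=-H_i$, we use the smaller cube $\{\nu_{N+1-i}=-\nu_i\}$. By uniqueness, $\xi$ is then odd and $Y$ keeps this symmetry.

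\medskip\noindent\textbf{[Step 3] Passage to the limit.}
Let $T\to\infty$, with $\nu$ chosen as in Step 2. By Lemma \ref{cpt} and the Arzel\`a--Ascoli theorem, a subsequence of $(\xi,\tau)$ converges on compact subintervals of $[t_0,\infty)$. The limit is a weak solution, and it satisfies \eqref{unif} by lower semicontinuity. Oddness and the sign condition pass to the limit.

Finally let $n=1$, and consider the approximating solutions. By \eqref{FS} and \eqref{unif} with $\alpha>2/3$, the time integral of $\nrm{\cK[\xi-\Xi_\tau]}_\infty$ is bounded uniformly in $T$. Along any particle, the integral of $|\cK[H_i^{\tau_i}]|$ over the times when $|x-\tau_ie_z|\ge6a_i$ is also uniformly bounded. This follows from Lemma \ref{path}(iii) inside $S_i$, and from the bound $O(t^{-3})$ outside $S_i$. Hence the supports lie in a fixed cylinder $\{r\le C\}$, and the limit satisfies $\xi(t)\in\cX$. \qed

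\end{document}
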